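\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Rbar}{\overline R}
\newcommand{\Ebar}{\overline E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rat}{rat}

\begin{document}
\title{Rational dilation for $3\times3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational dilation holds for all $3\times3$ matrices on a finitely connected planar domain with analytic boundary if and only if the domain is conformally the complement of finitely many real intervals. It holds on the tridisc: any three commuting $3\times3$ contractions dilate to commuting unitaries. It fails on the tetrablock.
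\end{abstract}

\maketitle

\section{Introduction}

Our terminology is that of Arveson \cite{Ar}. Let $K\subset\C^n$ be compact and let $\rat(K)$ be the algebra of rational functions without poles on $K$. Then $K$ is a \emph{spectral set} for a commuting tuple $T$ if it contains the joint spectrum of $T$ and
\begin{equation}\label{vN}
\|f(T)\|\le\sup_K\|f\|
\end{equation}
for all $f\in\rat(K)$. It is a \emph{complete spectral set} if (\ref{vN}) also holds for all matrices over $\rat(K)$. By Arveson's theorem, this happens exactly when $T$ dilates to a commuting normal tuple with spectrum in the Shilov boundary of $K$.

As in Bhattacharyya \cite{B}, say that $K$ has property $\mathbf P$ if it is a complete spectral set whenever it is a spectral set. Say that $K$ has property $\mathbf P_m$ if this is so for tuples of $m\times m$ matrices. Every $K$ has $\mathbf P_2$; see Agler \cite{Ag2} and Paulsen \cite{Pau}. So the geometry of $K$ can first matter at size three. For the standard sets, the following is known.

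\begin{enumerate}
\item The disc and the annulus \cite{Ag1} have $\mathbf P$. It fails on domains with two holes (Dritschel and McCullough \cite{DM}) and on symmetric domains with more holes (Pickering \cite{Pi}). Agler, Harland and Raphael \cite{AHR} found a $4\times4$ counterexample on a domain with two holes by machine computation. Bhattacharyya and Misra \cite{BM} proposed another scheme for finding matrix counterexamples.

\item The bidisc has $\mathbf P$ (And\^o \cite{An}), while the tridisc does not have $\mathbf P_4$ (Parrott \cite{Par}). Commuting $3\times3$ contractions always satisfy the scalar von Neumann inequality (Kosi\'nski \cite{Ko}, Knese \cite{Kn}). Choi and Davidson \cite{CD} found four such contractions with no dilation. They proved that three do dilate if each is a scalar plus a nilpotent of order two, and left the general case of three open.

\item The symmetrized bidisc has $\mathbf P$ (Agler and Young \cite{AY}). The question for the tetrablock was taken up in \cite{B}. Mandal and Ray \cite{MR} recently answered it in the negative, with matrices of unspecified size.
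\end{enumerate}

We decide $\mathbf P_3$ in all three settings. Throughout, $R\subset\C$ is a bounded domain whose boundary consists of $g+1$ disjoint analytic Jordan curves. Call $R$ a \emph{Denjoy domain} if it is conformally equivalent to the complement, in the sphere, of finitely many disjoint closed intervals of the real line.

\begin{thm}\label{plane}
The set $\Rbar$ has property $\mathbf P_3$ if and only if $R$ is a Denjoy domain. If $R$ is not a Denjoy domain, then any three distinct points of $R$ are the eigenvalues of a $3\times3$ matrix for which $\Rbar$ is a spectral set but not a complete spectral set.
\end{thm}

The condition has two classical reformulations. For $g\ge2$ it says that the Schottky double of $R$ is hyperelliptic. For a domain bounded by circles it says that some circle or line is orthogonal to all of them. In particular, every domain with at most two holes is a Denjoy domain, so the example of \cite{AHR} has the least possible size on its domain. The unit disc with the closed discs of radius $1/10$ about $1/2$, $i/2$ and $-1/2$ removed is not a Denjoy domain. The domains treated in \cite{AHR,DM,Pi} are all Denjoy domains, and Theorem \ref{plane} gives a counterexample of the smallest possible size on every domain outside that class.

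\begin{thm}\label{tri}
Three commuting contractions which generate a unital algebra of dimension at most three dilate to three commuting unitaries. In particular, any three commuting $3\times3$ contractions do.
\end{thm}

This settles the case left open in \cite{CD}. Together with the results quoted above, it shows that all $n$-tuples of commuting $m\times m$ contractions dilate if and only if $n\le2$, or $m\le2$, or $n=m=3$.

Recall that the tetrablock is
$$E=\{(a_{11},a_{22},\det a):a\in M_2,\ \|a\|<1\}.$$
We write $e_{ij}$ for the matrix units.

\begin{thm}\label{tetra}
For the $3\times3$ matrices $A=\frac{\sqrt3}{2}e_{21}$ and $B=P=\frac12e_{31}$, the set $\Ebar$ is a spectral set for $(A,B,P)$ but not a complete spectral set.
\end{thm}

Section 2 reduces $\mathbf P_3$ to an inequality for pairs of functions. Sections 3 and 4 prove Theorem \ref{plane}. They use dual extremal problems in the manner of Ahlfors and Garabedian, and Agler's cone separation argument. Sections 5 and 6 prove Theorem \ref{tri} by adapting the fundamental equation of \cite{BPS,B}. Section 7 treats the tetrablock.

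\section{Preliminaries}

In this section $\mathcal A$ is a uniform algebra on a compact space $X$, and $\rho:\mathcal A\to M_m$ is a contractive unital homomorphism. The transpose $f\mapsto\rho(f)^t$ is another such homomorphism. The first lemma is a lurking isometry argument. It is close to Paulsen's results on matrix representations in \cite{Pau}.

\begin{lem}\label{reduce}
If $m\le2$, then $\rho$ is completely contractive. Suppose that $m=3$ and $\rho$ is not completely contractive. Then, after replacing $\rho$ by its transpose if necessary, there are $f_1,f_2\in\mathcal A$ with $|f_1|^2+|f_2|^2\le1$ and a vector $\xi$ such that $\xi,\rho(f_1)\xi,\rho(f_2)\xi$ is a basis and
\begin{equation}\label{bad}
\|\rho(f_1)\xi\|^2+\|\rho(f_2)\xi\|^2>\|\xi\|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $F$ be a rectangular matrix over $\mathcal A$ with $\|F\|<1$, and let $\xi=(\xi_i)$ be a tuple of vectors such that $\eta=\rho(F)\xi$ satisfies $\|\eta\|>\|\xi\|$. By the spectral theorem,
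$$\sum\xi_i\xi_i^*-\sum\eta_i\eta_i^*=\sum_{i=1}^p\xi_i'\xi_i'^*-\sum_{i=1}^q\eta_i'\eta_i'^*,$$
where the $p+q\le m$ vectors on the right are non-zero and orthogonal. Taking traces gives $\|\eta'\|>\|\xi'\|$.

The tuples $(\xi,\eta')$ and $(\eta,\xi')$ give the same sum of rank one operators. Hence there is a scalar contraction $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $\xi=a\eta+b\xi'$ and $\eta'=c\eta+d\xi'$. Eliminating $\xi$ and $\eta$ gives
$$\eta'=\rho(F')\xi',\qquad F'=d+cF(1-aF)^{-1}b.$$
At each point of $X$, with $x=(1-aF)^{-1}by$, this contraction sends $(Fx,y)$ to $(x,F'y)$. So $\|F'\|\le1$.

It follows that $p,q\ge1$. Since $\rho$ is contractive, they are not both $1$. Thus $m\ge3$. Let $m=3$. If $(p,q)=(1,2)$, we are done. If $(p,q)=(2,1)$, the transpose of $\rho$ increases the norm of the column $F'^t$. Apply the argument again to a suitable multiple of that column. This time $p\le1$, so $(p,q)=(1,2)$.
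\end{proof}

\begin{lem}\label{scalar}
Let $m=3$ and suppose that $\rho$ is not completely contractive. Then a contraction $C\in\rho(\mathcal A)$ with an eigenvalue $\lambda$ of modulus one equals $\lambda I$.
\end{lem}

\begin{proof}
The Ces\`aro means of the powers of $\bar\lambda C$ converge to the orthogonal projection onto $\ker(C-\lambda)$. This projection lies in the commutative algebra $\rho(\mathcal A)$, so it reduces $\rho$. If it were not $I$, then $\rho$ would be completely contractive by Lemma \ref{reduce}.
\end{proof}

The next lemma says that (\ref{bad}) is impossible if $(f_1,f_2)$ maps $X$ into the intersection of the unit sphere with a second Hermitian quadric.

\begin{lem}\label{second}
Let $m=3$. Let $f_1,f_2\in\mathcal A$ satisfy $|f_1|^2+|f_2|^2=1$ on $X$, and let $\xi,\rho(f_1)\xi,\rho(f_2)\xi$ be a basis. Suppose that $H=\operatorname{span}\{1,f_1,f_2\}$ contains linearly independent functions $u,v$ with $|u|=|v|$ on $X$. Then (\ref{bad}) is false.
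\end{lem}

\begin{proof}
Let $e\mapsto\hat e$ be the inverse of the isomorphism $h\mapsto\rho(h)\xi$ from $H$ to $\C^3$. For a character $x$ of $\mathcal A$, define $y_x\in\C^3$ by $\hat e(x)=\langle e,y_x\rangle$. Call a Hermitian matrix $\Xi$ \emph{null} if $\langle\Xi y_x,y_x\rangle=0$ for all $x\in X$. With $\eta_i=\rho(f_i)\xi$, the invertible matrix
$$\Xi_0=\xi\xi^*-\eta_1\eta_1^*-\eta_2\eta_2^*$$
is null. The functions $u,v$ give a null matrix of rank two.

Assume (\ref{bad}), so that $\tr\Xi_0=-\delta<0$. A combination of the two null matrices is a null matrix $\Xi'\ne0$ of trace zero. Put $\Xi_s=\Xi_0+s\Xi'$, and let $J$ be the largest open interval about $0$ on which $\Xi_s$ is invertible. For $s\in J$ the signature is constant, so
$$\Xi_s=a_sa_s^*-b_sb_s^*-c_sc_s^*,\qquad\|b_s\|\ge\|c_s\|,$$
for an orthogonal basis $a_s,b_s,c_s$. Since $\Xi_s$ is null,
\begin{equation}\label{null}
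|\hat a_s|^2=|\hat b_s|^2+|\hat c_s|^2\quad\text{on }X.
\end{equation}

We claim that $\hat a_s$ is invertible in $\mathcal A$. At every character,
$$|\hat a_0|^2-|\hat b_0|^2-|\hat c_0|^2=1-|f_1|^2-|f_2|^2\ge0.$$
So a character annihilating $\hat a_0$ would annihilate $H$, which contains $1$. This proves the claim for $s=0$. The positive eigenvalue of $\Xi_s$ is simple, so $a_s$ can locally be chosen continuously. Expanding $1$ in the basis $\hat a_s,\hat b_s,\hat c_s$ and using (\ref{null}), we see that $|\hat a_s|$ is bounded away from zero on $X$, locally uniformly in $s\in J$. A limit of invertible elements with bounded inverses is invertible. Thus the set of $s$ for which the claim holds is open and closed in $J$, and the claim follows.

By (\ref{null}), $\rho(\hat b_s/\hat a_s)$ is a contraction. It sends $a_s$ to $b_s$, so $\|a_s\|\ge\|b_s\|$. Since $\tr\Xi_s=-\delta$, we get $\|c_s\|^2\ge\delta$. Hence $|\det\Xi_s|\ge\delta^3$ on $J$, which forces $J=\mathbb R$.

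As $s\to\pm\infty$, we have $\Xi_s/|s|\to\pm\Xi'$. So the middle eigenvalues of both $\Xi'$ and $-\Xi'$ are at most zero. Therefore $\Xi'=ee^*-e'e'^*$ with $e,e'$ orthogonal and of equal non-zero length. Take limit points of $\rho(\hat b_s/\hat a_s)$ at the two ends and multiply them by suitable unimodular constants. This gives contractions $C,C'\in\rho(\mathcal A)$ with $Ce=e'$ and $C'e'=e$. They commute and $C'C$ has the eigenvalue $1$, so $C$ has an eigenvalue of modulus one. By Lemma \ref{scalar}, $C$ is a scalar. This contradicts $Ce=e'$.
\end{proof}

We shall also use the following routine fact. To verify (\ref{vN}) for scalar functions, it suffices to consider those that vanish at one chosen point of $K$. This is because automorphisms of the disc carry contractions to contractions.

\section{Extremal functions on a planar domain}

Write $H^1$ and $H^\infty$ for the Hardy spaces of $R$, and $ds$ for arc length on $\partial R$. We use the F.\ and M.\ Riesz theorem in the following form (see \cite{Fi}). The measures on $\partial R$ which annihilate $\rat(\Rbar)$ are exactly the measures $h\,dz$ with $h\in H^1$, and a non-zero $h\in H^1$ is non-zero almost everywhere on $\partial R$.

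Fix a cubic polynomial $p$ with all its zeros in $R$. The ideal $\cI=pH^\infty$ has codimension three. Call two $\C^k$-valued functions \emph{congruent} if their components differ by elements of $\cI$.

\begin{lem}\label{extremal}
Fix a non-zero congruence class of bounded holomorphic $\C^k$-valued functions. Let $\mu$ be the infimum of the norms of its members with components in $\rat(\Rbar)$. Then no member has norm less than $\mu$. Moreover, there are a member $f=(f_1,\dots,f_k)$ and an integrable function $w$ on $\partial R$ such that
\begin{enumerate}
\item $|f|=\mu$ and $w>0$ almost everywhere on $\partial R$,
\item $1,f_1,\dots,f_k$ are orthogonal to $\cI$ in $L^2(w\,ds)$.
\end{enumerate}
\end{lem}

\begin{proof}
The class contains a polynomial. A normal families argument gives a member $f$ of norm at most $\mu$. In particular, $\mu>0$.

By the Hahn--Banach theorem there is a $\C^k$-valued measure $\nu$ on $\partial R$ of total variation one, whose components annihilate $p\cdot\rat(\Rbar)$, such that $\sum_i\int\phi_i\,d\nu_i=\mu$ for the rational members $\phi$ of the class. Then $p\,d\nu_i=h_i\,dz$ with $h_i\in H^1$. So $\nu_i$ annihilates $\cI$, and the equality holds for every member $\phi$. Hence every member has norm at least $\mu$.

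The density of $\nu$ is non-zero almost everywhere. The equality for $\phi=f$ therefore forces $|f|=\mu$ and $d\nu_i=\bar f_iw\,ds$ with $w>0$, almost everywhere. Thus $f_i\perp\cI$. Finally, for $h\in\cI$ we have $\mu^2\langle h,1\rangle=\sum_i\langle hf_i,f_i\rangle=0$.
\end{proof}

Let $\widehat R$ be the Schottky double of $R$. It is a compact Riemann surface of genus $g$, with an antiholomorphic involution $\sigma$ whose fixed set is $\partial R$. For a meromorphic function $u$ on $\widehat R$, let $(u)$ be its divisor and put $u^*=\overline{u\circ\sigma}$. If $|u|=1$ on $\partial R$, then $uu^*=1$, so $\sigma$ exchanges the zeros and the poles of $u$.

\begin{lem}\label{double}
Suppose that the zero set $\Lambda$ of $p$ consists of three distinct points. Let $H$ be the span of the functions $1,f_1,\dots,f_k$ of Lemma \ref{extremal}. Then the elements of $H$ extend meromorphically to $\widehat R$, and there is a divisor $D$ of degree at most $g+2$ such that $(u)+D\ge0$ for all non-zero $u\in H$.
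\end{lem}

\begin{proof}
For $u\in H$, the measure $|u|^2w\,ds$ annihilates $\cI$. So it equals $h\,dz/p$ with $h\in H^1$. This differential is real along $\partial R$. By the reflection principle for $H^1$ functions, it extends to $\widehat R$, with at worst simple poles on $\Lambda\cup\sigma\Lambda$ and no others. By polarization, $u\bar vw\,ds$ extends to such a differential $\omega_{u,v}$ for all $u,v\in H$. Put $\omega=\omega_{1,1}$. Then $\omega_{u,1}/\omega$ extends $u$, and $\omega_{u,v}=uv^*\omega$.

Let $D$ be the least divisor with $(u)+D\ge0$ for all non-zero $u\in H$. At each point, choose $u$ and $v$ so that $u$ and $v^*$ have the lowest possible orders there. This gives
$$(\omega)-D-\sigma D\ge-\Lambda-\sigma\Lambda.$$
Taking degrees, $2g-2-2\deg D\ge-6$.
\end{proof}

\begin{lem}\label{denjoy}
Let $\phi$ be a non-constant meromorphic function on $\widehat R$ with $|\phi|=1$ on $\partial R$.
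\begin{enumerate}
\item If $\phi$ has no pole in $R$, then $\deg\phi\ge g+1$.
\item If $\deg\phi\le2$, then $R$ is a Denjoy domain.
\end{enumerate}
Conversely, a Denjoy domain carries such a function with exactly one zero and one pole in $R$, both simple.
\end{lem}

\begin{proof}
In (1) we have $|\phi|<1$ on $R$. Hence $\phi$ has no critical point on $\partial R$, and it maps each of the $g+1$ boundary curves onto the unit circle.

In (2), $\phi$ has at most two zeros and poles in $R$ altogether. If it has no pole or no zero there, then (1), applied to $\phi$ or $1/\phi$, gives $g\le1$. The disc and the annuli are Denjoy domains. Otherwise $\phi$ has one zero and one pole in $R$. By the argument principle, it takes every value off the unit circle exactly once in $R$. Being open, it is injective on $R$. So it maps $R$ conformally onto the complement of $g+1$ arcs of the unit circle, and a M\"obius map turns these into real intervals.

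For the converse, let $\psi$ map $R$ conformally onto the complement of a union of real intervals. Extend $\psi$ by reflection and take $\phi=(\psi-i)/(\psi+i)$.
\end{proof}

\section{Spectral sets in the plane}

We now prove the two halves of Theorem \ref{plane}.

\begin{proof}[Proof that a Denjoy domain has $\mathbf P_3$]
Suppose that $\Rbar$ is a spectral set, but not a complete spectral set, for $T\in M_3$. Let $\rho(f)=f(T)$ on the uniform closure of $\rat(\Rbar)$.

Suppose that $T$ has an eigenvalue $\lambda\in\partial R$. Let $\zeta$ be the centre of a disc which touches $\Rbar$ from outside at $\lambda$. Lemma \ref{scalar} applies to the contraction $(\lambda-\zeta)(T-\zeta)^{-1}$ and gives $T=\lambda I$, which is absurd. So the characteristic polynomial $p$ of $T$ has its zeros in $R$. By Lemma \ref{extremal} with $k=1$, the map $f\mapsto f(T)$ is contractive on $H^\infty$.

Replacing $T$ by $T^t$ if necessary, choose $f=(f_1,f_2)$ and $\xi$ as in Lemma \ref{reduce}. The class of $f$ has $0<\mu\le1$. Replace $f$ by $1/\mu$ times the extremal member of its class. Then $\xi,\rho(f_1)\xi,\rho(f_2)\xi$ is still a basis and (\ref{bad}) still holds. In addition, $|f_1|^2+|f_2|^2=1$ almost everywhere on $\partial R$. With $H=\operatorname{span}\{1,f_1,f_2\}$, we have
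\begin{equation}\label{split}
H^\infty=H\oplus\cI,
\end{equation}
and the sum is orthogonal in $L^2(w\,ds)$.

Let $\phi$ be the function in the last sentence of Lemma \ref{denjoy}, with zero $z_0$ and pole $z_\infty$ in $R$. Since $\dim H=3$, there is a non-zero $u\in H$ with
$$u(z_\infty)=0,\qquad\langle\phi u,p\rangle=0.$$
Then $v=\phi u$ belongs to $H^\infty$. If $h\in(z-z_0)\cI$, then $h/\phi\in\cI$, and so $\langle v,h\rangle=\langle u,h/\phi\rangle=0$. As $\cI=\C p+(z-z_0)\cI$, we have $v\perp\cI$. By (\ref{split}), $v\in H$.

The functions $u$ and $v$ are linearly independent, and $|u|=|v|$ almost everywhere on $\partial R$. Regard $H^\infty$ as a uniform algebra on the maximal ideal space of $L^\infty(ds)$. Then Lemma \ref{second} contradicts (\ref{bad}).
\end{proof}

\begin{proof}[Proof that the other domains do not have $\mathbf P_3$]
Suppose that $R$ is not a Denjoy domain. Let $\Lambda=\{z_1,z_2,z_3\}$ consist of three distinct points of $R$, and let $p=\prod(z-z_i)$. Apply Lemma \ref{extremal} to the class of $(z,z^2)$ and divide by $\mu$. We obtain $f_1,f_2$ and $w$, with $|f_1|^2+|f_2|^2=1$ almost everywhere on $\partial R$. Restriction to $\Lambda$ is an isomorphism from $H=\operatorname{span}\{1,f_1,f_2\}$ onto $\C^\Lambda$.

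Let $\mathcal C$ be the convex cone generated by the Hermitian matrices
\begin{equation}\label{gen}
\bigl[\,h(x)\bigl(1-\phi(x)\overline{\phi(y)}\bigr)\overline{h(y)}\,\bigr]_{x,y\in\Lambda},
\end{equation}
where $h$ is a unit vector in $\C^\Lambda$, and $\phi\in H^\infty$ satisfies $\|\phi\|\le1$ and $\phi(z_1)=0$. These matrices form a compact set on which the trace is strictly positive. So $\mathcal C$ is closed. We claim that
$$\Xi=\bigl[\,1-f_1(x)\overline{f_1(y)}-f_2(x)\overline{f_2(y)}\,\bigr]_{x,y\in\Lambda}$$
does not belong to $\mathcal C$.

Suppose that $\Xi$ is a finite sum of matrices of the form (\ref{gen}), with data $h_k\ne0$ and $\phi_k$. Let $u_k,v_k\in H$ agree on $\Lambda$ with $h_k$ and $\phi_kh_k$. Since restriction is injective on $H$, the identity on $\Lambda\times\Lambda$ is an identity in $H\otimes\overline H$. By Lemma \ref{double} we may write it as
\begin{equation}\label{tensor}
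1-\sum_{i=1}^2f_i(x)f_i^*(y)=\sum_k\bigl(u_k(x)u_k^*(y)-v_k(x)v_k^*(y)\bigr),\qquad x,y\in\widehat R.
\end{equation}
Put $x=y\in\partial R$ and integrate against $w\,ds$. This gives $\sum_k(\|u_k\|^2-\|v_k\|^2)=0$. On the other hand, $\phi_ku_k-v_k$ lies in $\cI$, which is orthogonal to $H$. So
$$\|v_k\|^2+\|\phi_ku_k-v_k\|^2=\|\phi_ku_k\|^2\le\|u_k\|^2.$$
Hence $v_k=\phi_ku_k$ and $|\phi_k|=1$ on $\partial R$, for every $k$. Thus $\phi_k$ is meromorphic on $\widehat R$. It is not constant because $\phi_k(z_1)=0$. By Lemma \ref{denjoy}, its zero divisor $Z_k$ has degree at least $g+1$. Its polar divisor is $\sigma Z_k$.

Let $D$ be as in Lemma \ref{double}, and let $B_k$ be the common part of the effective divisors $(u_k)+D$ and $(v_k)+D$. Then
$$(v_k)+D=B_k+Z_k,\qquad(u_k)+D=B_k+\sigma Z_k,\qquad\deg B_k\le1.$$
The function $\psi_k=u_k^*/v_k$ has modulus one on $\partial R$, and
$$(\psi_k)=\sigma B_k-B_k+D-\sigma D.$$
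So $\psi_k/\psi_1$ has degree at most two. Since $R$ is not a Denjoy domain, Lemma \ref{denjoy} shows that it is a constant $c_k$. Therefore
$$u_k^*=c_k\psi_1v_k,\qquad v_k^*=u_k^*/\phi_k=c_k\psi_1u_k.$$
With $f_0=1$, the right side of (\ref{tensor}) becomes
$$\psi_1(y)\sum_kc_k\bigl(u_k(x)v_k(y)-v_k(x)u_k(y)\bigr)=\psi_1(y)\sum_{i,j=0}^2m_{ij}f_i(x)f_j(y),$$
where the matrix $[m_{ij}]$ is skew-symmetric. Comparing the coefficients of $f_i(x)$ gives $\pm f_i^*=\psi_1\sum_jm_{ij}f_j$. The three functions $f_i^*$ are linearly independent, so $[m_{ij}]$ is invertible. But a skew-symmetric $3\times3$ matrix is singular. This proves the claim.

Separating $\Xi$ from $\mathcal C$, we obtain a Hermitian form $Q$ on $\C^\Lambda$ such that
$$Q(\phi h)\le Q(h),\qquad Q(f_1)+Q(f_2)>Q(1),$$
for all $h$ and all $\phi$ as in (\ref{gen}). Taking $\phi=0$ shows that $Q\ge0$. Adding a small multiple of $\sum|h(z_i)|^2$ preserves both inequalities, so we may take $Q$ positive definite.

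Let $T$ be multiplication by $z$ on the Hilbert space $(\C^\Lambda,Q)$. By the first inequality, $\Rbar$ is a spectral set for $T$. By the second, the column with entries $f_1(T),f_2(T)$ has norm greater than one. By the definition of $\mu$, the pair $(f_1,f_2)$ agrees on $\Lambda$ with rational columns whose norms are arbitrarily close to one. So $\Rbar$ is not a complete spectral set for $T$.
\end{proof}

\section{The fundamental equation for three contractions}

In this section and the next, $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$. We study commuting triples that satisfy
\begin{equation}\label{rel}
\sum_j\bigl(\alpha_jT_j+\bar\alpha_jT_kT_l\bigr)=0
\end{equation}
for some non-zero $\alpha\in\C^3$. The corresponding surfaces in the tridisc were studied by Kosi\'nski and Zwonek \cite{KZ} in connection with the Carath\'eodory metric; see also \cite{KM}. They enter our problem through a count of dimensions.

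\begin{lem}\label{count}
Let $T_1,T_2,T_3$ lie in a maximal ideal of a commutative unital algebra of dimension at most three. Then (\ref{rel}) holds for some $\alpha\ne0$.
\end{lem}

\begin{proof}
The left side of (\ref{rel}) is a real linear function of $\alpha$. It maps a space of real dimension six into the ideal, which has real dimension at most four.
\end{proof}

We next express the triple through a pair of operators. The formula is modelled on the linear fractional functions used by Agler and Young \cite{AY} on the symmetrized bidisc. Equation (\ref{fund}) is the fundamental equation of Bhattacharyya, Pal and Shyam Roy \cite{BPS}, and the identity (\ref{alt}) is taken from \cite{BPS,B}. The pair $(S,P)$ below need not have the symmetrized bidisc as a spectral set.

\begin{thm}\label{fundamental}
Let $T_1,T_2,T_3$ be commuting operators on $\cH$ of norm less than one. Suppose that they satisfy (\ref{rel}) with $\alpha\ne0$ and $\alpha_1+\alpha_2+\alpha_3=0$. Put $a_j=(\bar\alpha_l-\bar\alpha_k)/3$. Then there are commuting operators $S$ and $P$ with $\|P\|<1$ such that
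$$T_j=(P-\bar a_jS)(I-a_jS)^{-1},\qquad j=1,2,3.$$
With $D_P=(I-P^*P)^{1/2}$, the solution $F$ of
\begin{equation}\label{fund}
S-S^*P=D_PFD_P
\end{equation}
satisfies $I-2\re(a_jF)\ge\varepsilon I$ for some $\varepsilon>0$ and all $j$. Moreover,
\begin{equation}\label{alt}
D_PS=FD_P+F^*D_PP.
\end{equation}
\end{thm}

\begin{proof}
We have $\sum a_j=0$ and $a_k-a_l=\bar\alpha_j$, so the $a_j$ are not all zero. Put $C_j=\bar a_jI-a_jT_j$. Then (\ref{rel}) reads $\sum_jT_j(C_k-C_l)=0$. The operator
$$L=\sum a_jC_j=\sum|a_j|^2I-\sum a_j^2T_j$$
is invertible because $\|T_j\|<1$. Define
$$S=-L^{-1}\sum a_jT_j,\qquad P_j=T_j+C_jS,\qquad Y_j=P_k-P_l.$$
All these operators commute. We have $\sum a_jP_j=0$, which together with $\sum a_j=0$ gives $a_kY_j=a_jY_k$. So $Y_j=a_jY$ for a single operator $Y$. Since $\sum_jC_j(C_k-C_l)=0$,
$$LY=\sum_jC_jY_j=-\sum_jP_j(C_k-C_l)=-\sum_jT_j(C_k-C_l)=0.$$
Thus $Y=0$, and the three $P_j$ are equal to one operator $P$. This means that $T_j(I-a_jS)=P-\bar a_jS$. Expanding, we find
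\begin{equation}\label{defect}
(I-a_jS)^*(I-T_j^*T_j)(I-a_jS)=I-P^*P-2\re\bigl(a_j(S-S^*P)\bigr).
\end{equation}

Choose $\delta>0$ with $I-T_j^*T_j\ge\delta I$ for all $j$. Summing (\ref{defect}) over $j$ gives
$$3(I-P^*P)\ge\delta\sum_j(I-a_jS)^*(I-a_jS)=\delta\Bigl(3I+\sum_j|a_j|^2S^*S\Bigr).$$
Hence $\|P\|<1$. Since $(I-a_jS)C_j=\bar a_jI-a_jP$, the operator $I-a_jS$ is invertible when $a_j\ne0$. This is trivially so when $a_j=0$.

As $D_P$ is invertible, (\ref{fund}) has a unique solution $F$. The right side of (\ref{defect}) equals $D_P(I-2\re(a_jF))D_P$, and the left side is positive and invertible. This gives the inequality for $F$. Finally,
$$D_P(FD_P+F^*D_PP)=S-S^*P+(S^*-P^*S)P=D_P^2S,$$
which is (\ref{alt}).
\end{proof}

\section{Dilation}

\begin{thm}\label{dilate}
In the setting of Theorem \ref{fundamental}, put $N(z)=F+zF^*$ and
$$\Theta_j(z)=(zI-\bar a_jN(z))(I-a_jN(z))^{-1}.$$
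Then the operators of multiplication by $\Theta_1,\Theta_2,\Theta_3$ on $L^2(\mathbb T,\cH)$ are commuting unitaries which dilate $(T_1,T_2,T_3)$.
\end{thm}

\begin{proof}
Let $h$ be a unit vector, $\beta=\langle Fh,h\rangle$ and $|z|\le1$. Then
$$|\langle(I-a_jN(z))h,h\rangle|\ge|1-a_j\beta|-|a_j\beta|
=\frac{1-2\re(a_j\beta)}{|1-a_j\beta|+|a_j\beta|}\ge\frac{\varepsilon}{1+2\|a_jF\|}.$$
So $I-a_jN(z)$ is invertible, and its inverse is holomorphic near the closed disc. The $\Theta_j(z)$ commute because they are functions of $N(z)$. For $|z|=1$ we have $N(z)=zN(z)^*$. Thus $N(z)$ is normal and $zI-\bar a_jN(z)=z(I-a_jN(z))^*$, so $\Theta_j(z)$ is unitary.

Since $\|P\|<1$, the map
$$\Pi h=\sum_{n\ge0}z^{-n}D_PP^nh$$
is an isometry of $\cH$ into $L^2(\mathbb T,\cH)$. Its range is orthogonal to $\mathcal M=zH^2(\mathbb D,\cH)$. Using (\ref{alt}), we compute
$$z\,\Pi h=\Pi Ph+zD_Ph,\qquad N\,\Pi h=\Pi Sh+zF^*D_Ph.$$
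The space $\mathcal M$ is invariant under multiplication by $z$, $N$ and $(I-a_jN)^{-1}$. On the quotient by $\mathcal M$, the map $\Pi$ intertwines $P$ with $z$ and $S$ with $N$. Hence it intertwines $T_j$ with $\Theta_j$ there. Since $\Pi^*$ vanishes on $\mathcal M$,
$$\Pi^*\Theta_1^{n_1}\Theta_2^{n_2}\Theta_3^{n_3}\Pi=T_1^{n_1}T_2^{n_2}T_3^{n_3}$$
for all non-negative integers $n_1,n_2,n_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
A commutative subalgebra of $M_3$ has dimension at most three by Schur's theorem. So the first assertion implies the second.

By Arveson's theorem it suffices to prove (\ref{vN}) on the closed tridisc for matrix polynomials. Replacing $T_j$ by $rT_j$ and letting $r\uparrow1$, we may assume that $\|T_j\|<1$. Neither the hypothesis nor the conclusion is affected if we apply an automorphism of the disc to each $T_j$. So we may also assume that some character of the algebra annihilates all three operators. By Lemma \ref{count}, they satisfy (\ref{rel}) with $\alpha\ne0$.

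Suppose first that $|\alpha_1|,|\alpha_2|,|\alpha_3|$ are the sides of a non-degenerate triangle. Then $\alpha_j=\tau_j\alpha_j'$ with $|\tau_j|=1$ and $\sum\alpha_j'=0$. The operators $T_j'=\overline{\tau_1\tau_2\tau_3}\,\tau_jT_j$ satisfy (\ref{rel}) with $\alpha'$ in place of $\alpha$. Theorem \ref{dilate} applies to them.

Otherwise we may assume that $|\alpha_3|\ge|\alpha_1|+|\alpha_2|$. Then (\ref{rel}) says that $T_3=\theta(T_1,T_2)$, where
$$\theta(z_1,z_2)=-\frac{\bar\alpha_3z_1z_2+\alpha_1z_1+\alpha_2z_2}{\alpha_3+\bar\alpha_1z_2+\bar\alpha_2z_1}.$$
The denominator has no zero in $\mathbb D^2$, and it has the same modulus as the numerator on $\mathbb T^2$. If $|\alpha_3|>|\alpha_1|+|\alpha_2|$, the maximum principle gives $|\theta|\le1$ on $\mathbb D^2$. The case of equality follows by a limit in $\alpha_3$. For a matrix polynomial $f$, And\^o's theorem applied to $f(z_1,z_2,\theta(z_1,z_2))$ now gives (\ref{vN}).
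\end{proof}

As a consequence, Agler's interpolation criterion is exact for matrix valued functions at three points of the tridisc.

\begin{cor}
Let $\lambda^1,\lambda^2,\lambda^3\in\mathbb D^3$ be distinct and let $W_1,W_2,W_3\in M_d$. There is a holomorphic $W:\mathbb D^3\to M_d$ with $\|W\|_\infty\le1$ and $W(\lambda^r)=W_r$ if and only if there are positive semidefinite block matrices $\Gamma_1,\Gamma_2,\Gamma_3$ such that
$$I-W_rW_s^*=\sum_{j=1}^3\bigl(1-\lambda_j^r\overline{\lambda_j^s}\bigr)\Gamma_j(r,s),\qquad r,s=1,2,3.$$
\end{cor}

\begin{proof}
Sufficiency is Agler's theorem; see \cite{AM}. Suppose that $W$ exists but the $\Gamma_j$ do not. The matrices on the right form a closed cone. Separation gives a Hermitian form $Q$ on the $\C^d$-valued functions on $\{\lambda^1,\lambda^2,\lambda^3\}$ with
$$Q(z_jh)\le Q(h),\qquad\sum_iQ(We_i)>\sum_iQ(e_i),$$
where the $e_i$ are the constant basis vectors. Iterating the first inequality shows that $Q\ge0$. As in Section 4, we may take $Q$ positive definite. The multiplications by $z_1,z_2,z_3$ then form a commuting triple $T$ of contractions which generates an algebra of dimension three. The second inequality says that $\|W^t(T)\|>1$, contrary to Theorem \ref{tri}.
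\end{proof}

\section{The tetrablock}

The bounds on first derivatives used below are those of Mandal and Ray \cite{MR}, who also make use of the function $x_3-x_1x_2$. Explicit $3\times3$ counterexamples on the pentablock and the hexablock, obtained from the Euclidean ball, are given in \cite{PT}.

\begin{proof}[Proof of Theorem \ref{tetra}]
All products of two of $A,B,P$ vanish, so the triple commutes and its joint spectrum is the origin. Let $f\in\rat(\Ebar)$ satisfy $|f|\le1$ and $f(0)=0$, and let $(c_1,c_2,c_3)$ be its gradient at the origin. Apply the Schwarz lemma along the discs
$$\lambda\mapsto(u\lambda,v\lambda,uv\lambda^2)\quad(|u|=|v|=1),\qquad\lambda\mapsto(0,0,\lambda),$$
which lie in $E$. This gives $|c_1|+|c_2|\le1$ and $|c_3|\le1$. With $t=|c_2|$,
$$\|f(A,B,P)\|^2=\tfrac34|c_1|^2+\tfrac14|c_2+c_3|^2\le\tfrac34(1-t)^2+\tfrac14(1+t)^2=1-t+t^2\le1.$$
So $\Ebar$ is a spectral set for $(A,B,P)$.

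Now let $f_1=2x_1$ and $f_2=x_2+2(x_3-x_1x_2)$. By \cite[Theorem 7.1]{AWY}, the Shilov boundary of $\Ebar$ consists of the points with $x_1=\bar x_2x_3$, $|x_3|=1$ and $|x_2|\le1$. At such a point, with $s=|x_2|$,
$$|f_1|^2+|f_2|^2\le4s^2+\bigl(s+2(1-s^2)\bigr)^2=5-(1-s^2)(1-2s)^2\le5.$$
Hence the column with entries $f_1,f_2$ has norm at most $\sqrt5$ on $\Ebar$. But $f_1(A,B,P)=\sqrt3\,e_{21}$ and $f_2(A,B,P)=\frac32e_{31}$. So the square of the norm of this column at $(A,B,P)$ is $21/4>5$.
\end{proof}

\end{document}
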